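\documentclass{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_p}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Determinant Congruences with Entries\\ from Small Arbitrary Sets Modulo a Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We count the solutions of
\[
\det(x_{ij})_{1\le i,j\le n}\equiv t\pmod p
\]
with entries taken from arbitrary subsets of $\F$ of cardinality $N$. For each fixed $n\ge3$ we prove the expected asymptotic formula, uniformly in $t$, when $N>p^{\alpha_n+\varepsilon}$. Here $\alpha_3=\alpha_4=1/2$, $\alpha_5=3/8$, and
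\[
\alpha_n=\frac1n+\frac{\log_2n}{n^2}+O(n^{-2}).
\]
The earlier exponents exceed $1/2$ for every $n$, while no exponent below $1/(n-1)$ is possible. For $t=0$, and on average over $t$, we reach $1/(n-1)$. The proof couples a centered estimate for sums of dilates with a count of the exceptional dilates.
\end{abstract}

\medskip
\noindent\textit{2020 Mathematics Subject Classification.}
Primary 11C20; Secondary 11B30, 11D79, 15B33.

\smallskip
\noindent\textit{Keywords.}
Finite fields, determinants, restricted entries, additive energy, dilates, incidences.

\section{Introduction}

Let $p$ be a large prime and let $n\ge2$ be a fixed integer. For $1\le i,j\le n$, take sets
\[
\A_{ij}\subseteq\F,\qquad |\A_{ij}|=N\ge2,
\]
and let $D_n(t)$ count the solutions of
\[
\det(x_{ij})\equiv t\pmod p,\qquad x_{ij}\in\A_{ij}.
\]
We ask how large $N$ must be to force $D_n(t)\sim N^{n^2}/p$ for every $t$ and every choice of the sets. Two examples limit the answer. Matrices with entries in $\{1,\dots,N\}$ have integer determinants of size at most $n!N^n$, so they miss most residues if $N=o(p^{1/n})$. If the entries lie in $\{g,\dots,g^N\}$, with $g$ a primitive root, then $\gg N^{n^2-n+1}$ matrices have their first two rows proportional. The formula therefore fails at $t=0$ when
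\begin{equation}\label{eq:obstruction}
N=o\bigl(p^{1/(n-1)}\bigr).
\end{equation}

Ahmadi and Shparlinski \cite{AS} studied this question for a symmetric interval and $t\ne0$. They obtained the formula for $N>p^{3/4+\varepsilon}$, and for $N>p^{1/2+\varepsilon}$ when $n=2$. Covert, Hart, Iosevich, Koh and Rudnev \cite{CHIKR} treated an arbitrary set for $n=3$, with exponent $5/8$. They also showed that every residue is a $4\times4$ determinant once $N>p^{1/2}$. There is a parallel theory for large random matrices over finite fields (see, for instance, \cite{LMN}), but its error terms decay with $n$ rather than with $N$.

For smaller sets, attention has centered on the number of distinct determinants. Koh, Pham, Shen and Vinh \cite{KPSV} obtained lower bounds with exponents approaching $3+1/45$, and conjectured the exponent $4$ for large $n$. Arutyunyan \cite{Ar} proved the lower bound $\frac18\min\{N^{0.1\log n},p\}$. Shkredov and Shparlinski \cite{SS} describe this logarithmic growth as a known barrier. They give upper bounds for the real analogue of $D_n(t)$, and indicate weaker ones over $\F$.

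The closest earlier result is due to Vinh \cite{Vinh}. For $n\ge4$, $t\neq0$ and a single arbitrary set of entries, he proved the asymptotic formula when
\[
N/p^{n/(2n-1)}\to\infty.
\]
For $n=3$ he reached the exponent $3/5$ for symmetric intervals. All these exponents stay above $1/2$, however large $n$ is, and we know of no asymptotic formula for arbitrary sets below the square root.

Our starting point is an idea of Yao Zhi \cite{Zhi}, introduced for five-term congruences in $mx^{-s}$. One freezes the multipliers, subtracts the main term from the additive energy of the resulting dilates, and takes the norm before averaging over the multipliers. The total-energy identity of Bourgain, Katz and Tao \cite{BKT} is then combined with information on how often each dilate occurs. This applies to determinants because freezing $n-1$ rows leaves a sum of $n$ dilated sets, with the cofactors as multipliers.

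For sets $\mathcal B_1,\dots,\mathcal B_n\subseteq\F$ of cardinality $N$ and $\lambda\in\F^n$, put
\[
\pi_\lambda(t)=N^{-n}\#\{x\in\mathcal B_1\times\dots\times\mathcal B_n:\lambda\cdot x=t\}.
\]
We need the following centered estimate, in which the maximum is taken before the average.

\begin{theorem}\label{thm:centered}
Let $0\le s<n$ be an integer and suppose that $N^{n-s}\ge p$. Then
\[
\frac1{p^n}\sum_{\lambda\in\F^n}\max_{t\in\F}|p\pi_\lambda(t)-1|
\ll_n\left(\frac{p^{1+2^{-s}}}{N^{n-s}}\right)^{1/2}.
\]
\end{theorem}

The proof doubles the exponent of the norm with each new summand. This is a quantitative form of the squaring of exceptional sets in the work of Erd\H os and R\'enyi \cite{ER} and of Erd\H os and Hall \cite{EH} on random subset sums. Related estimates for linear hashing appear in \cite{DD}.

Theorem~\ref{thm:centered} averages over all multipliers, whereas cofactors need not be uniformly distributed. Most of our work goes into showing that the multipliers which occur too often are negligible. For this we count the flats that are rich in points of a Cartesian product, using the recent Szemer\'edi--Trotter theorem in positive characteristic of Lewko \cite{Lewko}; see also Miao and Xie \cite{MX}. The first application concerns singular matrices and the average over $t$.

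\begin{theorem}\label{thm:singular}
Fix $n\ge3$ and $\varepsilon>0$. If $N>p^{1/(n-1)+\varepsilon}$, then for some $\delta=\delta(n,\varepsilon)>0$,
\[
D_n(0)=\frac{N^{n^2}}p\bigl(1+O(p^{-\delta})\bigr)
\qquad\text{and}\qquad
\sum_{t\in\F}\left|D_n(t)-\frac{N^{n^2}}p\right|\ll N^{n^2}p^{-\delta}.
\]
\end{theorem}

By \eqref{eq:obstruction}, the exponent in the first formula is best possible. The proof also gives a result for sets of any size.

\begin{corollary}\label{cor:values}
For every $n\ge2$ there is $c=c(n)$ such that
\[
\#\{t\in\F:D_n(t)>0\}\gg\min\{p,\,N^{n-1}(\log N)^{-c}\}.
\]
\end{corollary}

This replaces the exponent $0.1\log n$ of \cite{Ar} by $n-1$. Intervals show that the exponent cannot exceed $n$.

Our main result is uniform in $t$. Put $\alpha_3=1/2$ and, for $n\ge4$,
\[
\alpha_{n,s}=\frac{1+2^{-s}}{n-s},\qquad \alpha_n=\min_{0\le s<n}\alpha_{n,s}.
\]

\begin{theorem}\label{thm:main}
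Fix $n\ge3$ and $\varepsilon>0$. If $N>p^{\alpha_n+\varepsilon}$, then for some $\delta=\delta(n,\varepsilon)>0$,
\[
D_n(t)=\frac{N^{n^2}}p\bigl(1+O(p^{-\delta})\bigr)
\]
uniformly in $t\in\F$ and in the sets $\A_{ij}$. As $n\to\infty$,
\[
\alpha_n=\frac1n+\frac{\log_2n}{n^2}+O(n^{-2}).
\]
\end{theorem}

The table compares the first exponents with the earlier ones for arbitrary sets and with the obstruction \eqref{eq:obstruction}.
\[
\begin{array}{c|c|c|c}
n&\text{\cite{CHIKR,Vinh}}&\alpha_n&1/(n-1)\\ \hline
3&5/8&1/2&1/2\\
4&4/7&1/2&1/3\\
5&5/9&3/8&1/4\\
6&6/11&3/10&1/5\\
7&7/13&1/4&1/6\\
8&8/15&5/24&1/7\\
9&9/17&5/28&1/8
\end{array}
\]
Thus $\alpha_n$ is optimal for $n=3$, lies below $1/2$ for all $n\ge5$, and is asymptotically optimal as $n\to\infty$. For $n\ge4$ we do not determine the exact threshold, which lies between $1/(n-1)$ and $\alpha_n$.

Section~\ref{sec:aux} contains the incidence and energy estimates. We prove Theorem~\ref{thm:centered} in Section~\ref{sec:centered} and control the exceptional multipliers in Section~\ref{sec:flats}. Section~\ref{sec:det} combines the two and gives Theorem~\ref{thm:singular}, Corollary~\ref{cor:values} and the case $n=3$ of Theorem~\ref{thm:main}. The remaining cases follow from the optimization in Section~\ref{sec:opt}.

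Implied constants depend only on the dimension ($n$, $d$ or $j$) and on $\varepsilon$. We write $X\lesssim Y$ if $X\ll Y(\log N)^c$, with $c$ depending only on the dimension. For a nonnegative function $\omega$ on a finite set, $\omega(S)$ is its sum over $S$, and $\|\omega\|_1$, $\|\omega\|_2$ are taken with respect to counting measure.

\paragraph{\textbf{The role of AI tools}}
This paper was written by Claude, an AI system made by Anthropic. Its arguments have not been checked by a human referee.

\section{Auxiliary estimates}\label{sec:aux}

The only deep result that we quote is \cite[Theorem~1]{Lewko}.

\begin{lemma}\label{lem:ST}
In the affine plane over a field of characteristic $p$, any $m$ points and $l$ lines have at most
\[
3(ml)^{2/3}+m+l+2ml/p
\]
incidences.
\end{lemma}

By passing to the algebraic closure and projecting generically, we may use this bound for points and lines in any projective space over $\F$. We first derive a weighted version. For a weight $\omega$ on a plane and a line $\ell$, put
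\[
\omega^*(\ell)=\omega(\ell)-\max_{z\in\ell}\omega(z).
\]

\begin{lemma}\label{lem:weighted}
Let $\omega\ge0$ be a function on a projective plane over $\F$, with $\|\omega\|_1\le1$, whose nonzero values are at least $N^{-d}$. For $\sigma\ge4/p$,
\[
\#\{\ell:\omega^*(\ell)\ge\sigma\}\lesssim\sigma^{-3}\|\omega\|_2^2+\sigma^{-1}\|\omega\|_1.
\]
\end{lemma}

\begin{proof}
Let $l$ be the number of these lines and put $P_u=\{z:\omega(z)>u\}$. Then
\[
\omega^*(\ell)=\int_0^1\max\{|\ell\cap P_u|-1,0\}\,du.
\]
Apply Lemma~\ref{lem:ST} to $P_u$ and to those of the lines which meet it. Subtracting one incidence for each such line and integrating, we get
\[
l\sigma\le3l^{2/3}\int_0^1|P_u|^{2/3}\,du+\|\omega\|_1+2l/p.
\]
The last term is at most $l\sigma/2$. With $v=\max\{u,N^{-d}\}$ we have $|P_u|\le1/v$ and $|P_u|\le\|\omega\|_2^2/v^2$. Hence $|P_u|^{2/3}\le\|\omega\|_2^{2/3}/v$, and the integral is $O(\|\omega\|_2^{2/3}\log N)$. Solving for $l$ gives the result.
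\end{proof}

The next lemma iterates Beck's argument \cite{Beck}.

\begin{lemma}\label{lem:beck}
Let $E$ be a set of $h\le p/4$ points in a projective space of dimension $j\ge1$ over $\F$. For some $0\le b\le j-1$, there are $\gg h^b$ independent $b$-tuples of points of $E$ with the following property: the projection of $E$ from the span of the tuple contains $\gg h$ distinct collinear points.
\end{lemma}

\begin{proof}
If $j=1$ or $h<4$, take $b=0$. Otherwise we use induction on $j$. By Lemma~\ref{lem:ST}, the number of lines with at least $k\ge2$ points of $E$ is $O(h^2/k^3+h/k)$. So for a large absolute constant $K$, at most $h^2/4$ ordered pairs of distinct points lie on lines containing between $K$ and $h/K$ points.

If some line contains more than $h/K$ points, take $b=0$. If not, at least $h^2/2$ ordered pairs lie on lines with fewer than $K$ points. There are then at least $h/4$ points $z\in E$ such that the projection of $E$ from $z$ has at least $h/(4K)$ points. Apply the induction hypothesis to each of these projections, lift the tuples to $E$, adjoin $z$, and keep the most frequent length.
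\end{proof}

Finally, we record the total-energy identity of \cite{BKT}, in the centered form used in \cite{Zhi}, for any number of summands.

\begin{lemma}\label{lem:energy}
Let $\omega$ be a probability measure on $\F^d$, and let $\omega_\lambda$ be its image under $x\mapsto\lambda\cdot x$. Then
\[
\frac1{p^d}\sum_{\lambda\in\F^d}\sum_{t\in\F}\left(\omega_\lambda(t)-\frac1p\right)^2=\left(1-\frac1p\right)\|\omega\|_2^2.
\]
In particular, for $d=2$ we have $\sum_\ell(\omega(\ell)-1/p)^2\le p\|\omega\|_2^2$, the sum being over all affine lines.
\end{lemma}

\begin{proof}
The inner sum equals $\Pr(\lambda\cdot x=\lambda\cdot x')-1/p$, where $x,x'$ are independent with law $\omega$. For $x\ne x'$, the equation holds for a proportion $1/p$ of all $\lambda$. This gives the identity. When $d=2$, each line arises from $p-1$ pairs $(\lambda,t)$.
\end{proof}

\section{A centered estimate for sums of dilates}\label{sec:centered}

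In this section we prove Theorem~\ref{thm:centered}. For $g:\F\to\mathbb R$, a set $\mathcal B$ of cardinality $N$ and $\theta\in\F$, write
\[
\|g\|_{L^q}=\Bigl(\frac1p\sum_t|g(t)|^q\Bigr)^{1/q},\qquad
T_\theta g(t)=\frac1N\sum_{a\in\mathcal B}g(t-\theta a).
\]
We claim that, for $q\ge1$ and uniformly random $\theta$,
\begin{equation}\label{eq:doubling}
\E_\theta\|T_\theta g\|_{L^{2q}}\le\|g\|_{L^q}+N^{-1+1/(2q)}\|g\|_{L^{2q}}.
\end{equation}
Given $t$ and $\theta$, arrange the numbers $|g(t-\theta a)|$ as $w_1\ge\dots\ge w_N$. Then
\[
|T_\theta g(t)|\le u+v,\qquad u=\frac{w_1}N,\quad v=\frac1N\sum_{i\ge2}w_i.
\]
Since $u^{2q}\le N^{-2q}\sum_iw_i^{2q}$, the $L^{2q}$ norm of $u$ in the variable $t$ is at most the last term of \eqref{eq:doubling}. By Jensen's inequality and the bound $w_i^{2q}\le w_1^qw_i^q$,
\[
v^{2q}\le\frac1{N^2}\Bigl(\sum_{i\ge2}w_i^q\Bigr)^2
\le\frac1{N^2}\sum_{a\ne a'}|g(t-\theta a)|^q|g(t-\theta a')|^q.
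\]
For $a\ne a'$, the map $(t,\theta)\mapsto(t-\theta a,t-\theta a')$ permutes $\F^2$. Hence $\E_{t,\theta}v^{2q}\le\|g\|_{L^q}^{2q}$. Now \eqref{eq:doubling} follows from Minkowski's inequality in $t$ and Jensen's inequality in $\theta$.

For $0\le k\le n$, let $g_k+1$ be $p$ times the law of $\lambda_1x_1+\dots+\lambda_kx_k$, where the $x_i$ are independent and uniform on $\mathcal B_i$. Then $g_{k+1}=T_{\lambda_{k+1}}g_k$, with $\mathcal B=\mathcal B_{k+1}$. Put
\[
M_k(r)=\E_\lambda\|g_k\|_{L^{2^r}},\qquad r\ge1.
\]
Lemma~\ref{lem:energy} and a direct calculation give, respectively,
\[
M_k(1)\le(pN^{-k})^{1/2},\qquad M_0(r)\le2p^{1-2^{-r}}.
\]
For $r\ge2$, inequality \eqref{eq:doubling} gives
\[
M_{k+1}(r)\le M_k(r-1)+N^{-(1-2^{-r})}M_k(r).
\]
Since $N^{-(1-2^{-r})}\le N^{-(1-2^{-i})}$ for $i\le r$, induction on $k$ shows that
\[
M_k(r)\le2^{k+1}\sum_{i=1}^r\bigl(pN^{r-i-k}\bigr)^{1-2^{-i}}.
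\]
Take $k=n$ and $r=s+1$. Every base on the right is at most $pN^{s-n}\le1$, and every exponent is at least $1/2$. Thus $M_n(s+1)\ll(pN^{s-n})^{1/2}$. Since
\[
\max_t|g_n(t)|\le p^{2^{-s-1}}\|g_n\|_{L^{2^{s+1}}},
\]
Theorem~\ref{thm:centered} follows.

\section{Rich flats and exceptional multipliers}\label{sec:flats}

In this section $\A\subseteq\F$ is a single set of cardinality $N\ge2$, and $\mu_d$ is the uniform probability measure on $\A^d$. Random points are independent with law $\mu_d$. A \emph{flat} is an affine subspace. A flat $G$ of dimension $j$ projects injectively to some set of $j$ coordinates, so its mass satisfies $\mu_d(G)\le N^{j-d}$.

Following Elekes and T\'oth \cite{ET}, call a flat of positive mass \emph{nondegenerate} if no proper subflat carries more than half of its mass. We use two immediate consequences of the definition.
\begin{enumerate}
\item[(F1)] Every flat $H\subseteq\F^d$ of positive mass contains a nondegenerate flat $G$ with $\mu_d(G)\ge2^{-d}\mu_d(H)$.
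\item[(F2)] If $G$ is nondegenerate, a random point lies in $G$ and outside a given proper subflat with probability at least $\mu_d(G)/2$. In particular, $j+1$ random points span $G$ with probability $\gg\mu_d(G)^{j+1}$, where $j=\dim G$.
\end{enumerate}

Put $C_1=16$ and $C_d=2^{d+2}C_{d-1}$. Define
\[
R_d=\sum_G\mu_d(G)^{\dim G+2},\qquad
B_d=\E\bigl[\mu_d(H)\one\{\mu_d(H)\ge2^dC_d/p\}\bigr].
\]
Here $G$ runs over the nondegenerate flats $G\ne\F^d$ of mass at least $C_d/p$, and $H$ is the affine span of $d$ random points of $\A^d$. The cutoffs remove the flats of roughly expected mass, so no term $1/p$ occurs in the next bound. Its proof replaces random points by points that are more likely to lie in a given flat, in the spirit of Kahn, Koml\'os and Szemer\'edi \cite{KKS}.

\begin{proposition}\label{prop:flats}
For every $d\ge1$ we have $B_d\ll R_d\lesssim N^{-d}$.
\end{proposition}

\begin{proof}
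To each $H$ counted in $B_d$ assign a flat $G$ by (F1), and let $j=\dim G$. Among $d$ points spanning $H$, some $d-j-1$ span $H$ together with $G$. Once $G$ and these points are given, $H$ is determined. Each of the other $j+1$ points lies in $H$ with probability at most $2^d\mu_d(G)$. Summing over $G$ and the choice of indices gives $B_d\ll R_d$.

We bound $R_d$ by induction. Clearly $R_1\le1/N$, so let $d\ge2$.

\smallskip
\emph{Flats of dimension $j\le d-2$.}
By (F2), the event that $z_1,\dots,z_{j+1}$ span $G$ and $z_0\in G$ has probability $\gg\mu_d(G)^{j+2}$. These events are disjoint for different $G$. Choose $j+1$ coordinates to which $G$ projects injectively; there are $O(1)$ possible choices. The image $H$ of $G$ is spanned by the images of $z_1,\dots,z_{j+1}$, contains the image of $z_0$, and satisfies $\mu_{j+1}(H)\ge C_d/p$. The other $d-j-1$ coordinates of $z_0$ are determined by the remaining data. These flats therefore contribute
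\[
\ll N^{-(d-j-1)}B_{j+1}\lesssim N^{-d}.
\]

\smallskip
\emph{Hyperplanes.}
Write points as $(y,x)\in\F^{d-1}\times\F$ and put $\nu=\mu_{d-1}$. For a nondegenerate hyperplane $V$, put $\rho=\mu_d(V)\le1/N$. We must sum $\rho^{d+1}$ over those $V$ with $\rho\ge C_d/p$. Hyperplanes on which $x$ is constant contribute at most $N^{-d}$. If $V=H\times\F$, then $H$ is nondegenerate and $\nu(H)=\rho$, so these hyperplanes contribute at most $R_{d-1}/N$.

Call the other hyperplanes \emph{oblique}. The slices $V_x=\{y:(y,x)\in V\}$ of an oblique $V$ are parallel hyperplanes in $\F^{d-1}$, and
\begin{equation}\label{eq:slices}
\rho=\frac1N\sum_{x\in\A}\nu(V_x).
\end{equation}
Call a slice \emph{heavy} if $\nu(V_x)\ge\rho/8$. The other slices contribute at most $\rho/8$ to \eqref{eq:slices}. Hence either the nondegenerate heavy slices contribute at least $3\rho/4$ (type I), or the degenerate heavy slices contribute at least $\rho/8$ (type II).

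\smallskip
\emph{Type I.}
Restrict to $\sigma\le\rho<2\sigma$, where $\sigma=2^iC_d/p$. Only $O(\log N)$ values of $\sigma$ occur, and all satisfy $\sigma\le1/N$. Fix also the direction of the slices, given by a linear form $\psi$. Let $f(u)$ be the $\nu$-mass of the hyperplane $\{\psi=u\}$ if it is nondegenerate and has mass at least $\sigma/8$. Otherwise put $f(u)=0$. Define $\omega(u,x)=f(u)/N$ on $\F\times\A$.

Each $V$ is the inverse image of a line $\ell$ under $(y,x)\mapsto(\psi(y),x)$, and $\omega(\ell)\ge3\rho/4$. The points of $\ell$ correspond to proper subflats of $V$, so each has weight at most $\rho/2$. Thus $\omega^*(\ell)\ge\sigma/4\ge4/p$. By Lemma~\ref{lem:weighted}, these hyperplanes contribute
\[
\lesssim\frac{\sigma^{d-2}}N\sum_uf(u)^2+\sigma^d\sum_uf(u)
\ll\frac1N\sum_uf(u)^d.
\]
In the last step we used $\sigma\le1/N$ and $\sigma\le8f(u)$ on the support of $f$. Summing over the directions and over $\sigma$ gives $\lesssim R_{d-1}/N$.

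\smallskip
\emph{Type II.}
Here $d\ge3$, since points of positive mass are nondegenerate. By (F1), each degenerate heavy slice contains a nondegenerate flat $G_x$ with
\[
j_x=\dim G_x\le d-3,\qquad \nu(G_x)\ge2^{1-d}\nu(V_x)\ge2^{-d-2}\rho.
\]
Summing over these slices, we obtain
\[
\rho^{d+1}\ll\frac1N\sum_x\nu(G_x)^{j_x+1}\rho^{d-3-j_x}\rho^3.
\]
By (F2) applied to $V$, with probability $\gg\rho^{d-3-j_x}$ a tuple of $d-3-j_x$ random points spans, together with $G_x\times\{x\}$, a subflat of $V$ of dimension $d-3$. The total contribution of type II is therefore
\begin{equation}\label{eq:swap}
\ll\sum_G\nu(G)^{j+1}\,\E\,S(G,\Pi),\qquad j=\dim G.
\end{equation}
In this sum $G$ runs over the flats counted in $R_{d-1}$ with $j\le d-3$. The flat $\Pi$ is spanned by $G\times\{x\}$, for a random $x\in\A$, and by $d-3-j$ random points. If $\dim\Pi=d-3$, then $S(G,\Pi)$ is the sum of $\mu_d(V)^3$ over the nondegenerate oblique $V\supset\Pi$ with
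\[
C_d/p\le\mu_d(V)\le2^{d+2}\nu(G).
\]
Otherwise $S(G,\Pi)=0$.

Suppose that $S(G,\Pi)\neq0$. Then $\Pi$ projects bijectively onto a flat $\Pi'\subset\F^{d-1}$. The flats $Q\supset\Pi$ of dimension $d-2$ form a projective plane, whose lines are the hyperplanes through $\Pi$. Give the point $\Pi'\times\F$ weight zero, and put $\omega(Q)=\mu_d(Q\setminus\Pi)$ for every other $Q$. An oblique $V$ does not contain $\Pi'\times\F$, so nondegeneracy gives $\omega^*(V)\ge\mu_d(V)/2$. We apply Lemma~\ref{lem:weighted} on each dyadic level. Since $\mu_d(V)^2\ll\nu(G)/N$, this gives
\[
S(G,\Pi)\lesssim\|\omega\|_2^2+\nu(G)/N.
\]

Each $Q\ne\Pi'\times\F$ projects bijectively onto a flat $H\supset\Pi'$, and $\omega(Q)\le\nu(H)/N$. It follows that $\|\omega\|_2^2\le N^{-1}\E_y\nu(H)$, where $H$ is now the span of $\Pi'$ and a random $y\in\A^{d-1}$. Recalling that $\nu(G)\ge C_{d-1}/p$, we obtain
\[
S(G,\Pi)\lesssim\frac{\nu(G)}N+\frac1N\E_y\bigl[\nu(H)\one\{\nu(H)\ge2^{d-1}C_{d-1}/p\}\bigr].
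\]
The first term contributes at most $R_{d-1}/N$ to \eqref{eq:swap}. For the second, use (F2) to replace $\nu(G)^{j+1}$ by the probability that $j+1$ random points span $G$. Then $H$ becomes the span of $(j+1)+(d-3-j)+1=d-1$ random points, and the contribution is $O(B_{d-1}/N)$. The induction hypothesis completes the proof.
\end{proof}

We now pass from affine to linear spans. Let $U$ be the linear span of $n-1$ random points of $\A^n$, and put $C=(2n)^nC_n$. Dividing each row by one of its entries, as we do in the next proof, is a device used for $n=3$ in \cite{SS}.

\begin{lemma}\label{lem:linear}
For $n\ge2$,
\[
\E\bigl[\mu_n(U)\one\{\mu_n(U)\ge C/p\}\bigr]\lesssim N^{1-n}.
\]
\end{lemma}

\begin{proof}
Let $r_1,\dots,r_{n-1}$ be the points spanning $U$, and let $r_0$ be a further random point. Call $r\in U\cap\A^n$ \emph{regular} if, for every $i$, the points of $U$ with the same $i$th coordinate as $r$ have mass at least $\mu_n(U)/(2nN)$. The regular points carry at least half of $\mu_n(U)$. It therefore suffices to bound the probability that $\mu_n(U)\ge C/p$ and $r_0$ is a regular point of $U$.

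Consider the matrix with rows $r_0,\dots,r_{n-1}$. The probability that each of its columns contains a zero is at most $(n/N)^n$. By symmetry, and at the cost of a factor $n$, we may assume that the last column has nonzero entries $a_0,\dots,a_{n-1}$. Condition on these entries and write $r_k=a_k(z_k,1)$. Then $r_0\in U$ means that $z_0$ lies in the affine span $H$ of $z_1,\dots,z_{n-1}$.

Let $\A'=\bigcup_ka_k^{-1}\A$, so that $N\le|\A'|\le nN$, and let $\mu'$ be the uniform measure on $(\A')^{n-1}$. The $z_k$ are independent, and each has law at most $n^{n-1}\mu'$. Regularity gives
\[
\mu'(H)\ge\frac{C}{2n^np}\ge\frac{2^{n-1}C_{n-1}}p.
\]
The result follows from the bound for $B_{n-1}$, applied to $\A'$.
\end{proof}

To treat $t\ne0$ we must also control the translates of $U$. Let $\mathcal E$ be the event that $\dim U=n-1$ and $\mu_n(U)\ge C/p$. Let $\rho(U)$ be the largest mass of a translate of $U$. Put $\gamma=2$ for $4\le n\le8$, and $\gamma=3$ for $n\ge9$.

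\begin{lemma}\label{lem:tail}
Let $n\ge4$ and $p\le N^{n-\gamma}$. If $n\ge9$, assume also that $N^5\le p$. Then
\[
\E\bigl[\rho(U)\one_{\mathcal E}\bigr]\lesssim N^{\gamma-n}.
\]
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Put $K=N^{\gamma-1}$. By Lemma~\ref{lem:linear}, the part of $\mathcal E$ on which $\rho(U)\le K\mu_n(U)$ contributes $\lesssim N^{\gamma-n}$.

On the rest of $\mathcal E$, use (F1) to choose a nondegenerate flat $G$ in the heaviest translate, with
\[
\mu_n(G)\ge2^{-n}\rho(U)\ge2^{-n}K\mu_n(U)\ge KC_n/p.
\]
Fix $G$ and let $j=\dim G$. Some $n-1-j$ of the random points span $U$ together with the direction space of $G$. Each of the other $j$ points lies in $U$ with probability at most $2^n\mu_n(G)/K$. Thus $G$ contributes
\[
\ll\mu_n(G)^{j+1}K^{-j}\le pK^{-j-1}\mu_n(G)^{j+2}.
\]
It remains to bound
\begin{equation}\label{eq:tail}
\sum_{j\le n-1}pK^{-j-1}\Sigma_j,\qquad\Sigma_j=\sum_G\mu_n(G)^{j+2},
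\end{equation}
where $G$ runs over the nondegenerate $j$-dimensional flats of mass at least $KC_n/p$. Each of them contains at least $KN^n/p\ge N^{2\gamma-1}$ points of $\A^n$, so $j\ge2\gamma-1$.

For $n\le8$ we have $K=N$ and $j\ge3$. Proposition~\ref{prop:flats} shows that \eqref{eq:tail} is $\lesssim pN^{-4-n}\le N^{-6}\le N^{2-n}$.

For $n\ge9$ we have $K=N^2$, and we shall prove that
\begin{equation}\label{eq:sigma}
\Sigma_j\ll N^{2j-2n}.
\end{equation}
This makes \eqref{eq:tail} $\ll pN^{-2n-2}\le N^{3-n}$, as required. Let
\[
\mathcal Q=\{(a_1-a_2)/(a_3-a_4):a_i\in\A,\ a_3\ne a_4\},\qquad|\mathcal Q|\le N^4.
\]
Call a tuple of points $z_i\in\A^n$ \emph{good} if it has the following two properties. It satisfies exactly one nontrivial affine relation $\sum\kappa_iz_i=0$, $\sum\kappa_i=0$, up to scaling. Moreover, some ratio $\kappa_{i'}/\kappa_i$, with $i\ne i'$ and $\kappa_i\neq0$, lies outside $\mathcal Q$. The second property makes $(a,a')\mapsto\kappa_ia+\kappa_{i'}a'$ injective on $\A^2$.

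A good $(j+2)$-tuple spans a flat of dimension $j$, so $\kappa$ is determined by some $j$ coordinates of the points. Each further coordinate gives a solution $c\in\A^{j+2}$ of $\kappa\cdot c=0$, and by injectivity there are at most $N^j$ such solutions. The number of good $(j+2)$-tuples is therefore
\[
\ll N^{j(j+2)}N^{j(n-j)}=N^{j(n+2)}.
\]
To deduce \eqref{eq:sigma}, it suffices to show that a flat $G$ in $\Sigma_j$ with $k\ge N^5$ points of $\A^n$ is spanned by $\gg k^{j+2}$ good $(j+2)$-tuples.

Let $h=C'N^4$, where $C'$ is a large integer depending on $n$. For large $N$ we have $h\le\min\{k,p/4\}$. Apply Lemma~\ref{lem:beck} to any $h$ points of $G\cap\A^n$, regarding a point $z$ as the vector $\tilde z=(1,z)$. For each of the resulting $\gg h^b$ tuples, choose representatives of the $\gg h$ collinear points in the projection, and select two of them, $z'$ and $z''$. Every other representative $z$ satisfies
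\[
\tilde z\equiv\beta'\tilde z'+\beta''\tilde z'',\qquad\beta'\beta''\ne0,
\]
modulo the span of the tuple. Different $z$ give different ratios $\beta'/\beta''$. If $C'$ is large enough, $\gg h$ of these ratios lie outside $\mathcal Q$. We thus obtain $\gg h^{b+3}$ good $(b+3)$-tuples of distinct points.

Averaging over the choice of the $h$ points shows that, for some $b\le j-1$, the flat $G$ contains $\gg k^{b+3}$ good $(b+3)$-tuples. Append to each of them $j-1-b$ points of $G\cap\A^n$, each outside the span of the previous ones. By nondegeneracy there are at least $k/2$ choices at every step. The tuples remain good and now span $G$, which proves \eqref{eq:sigma}.
\end{proof}

\section{Determinant congruences}\label{sec:det}

We return to the sets $\A_{ij}$. Put $P_n(t)=D_n(t)/N^{n^2}$, and regard the entries as independent uniform random variables. Let $\A=\bigcup\A_{ij}$, so that $N\le|\A|\le n^2N$. The law of each row is at most $n^{2n}\mu_n$. Hence the bounds of Section~\ref{sec:flats} apply to our rows, up to constant factors.

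Let $U$ be the span of the first $n-1$ rows and let $\lambda$ be their vector of cofactors. With $\mathcal B_j=\A_{nj}$, expansion along the last row gives
\[
P_n(t)-\frac1p=\E\left(\pi_\lambda(t)-\frac1p\right).
\]
In a singular matrix, some row lies in the span of the others. Lemma~\ref{lem:linear} therefore gives, for some $c=c(n)$,
\begin{equation}\label{eq:upper}
P_n(0)\ll p^{-1}+N^{1-n}(\log N)^c.
\end{equation}

\begin{proposition}\label{prop:error}
For $n\ge3$,
\begin{align}
|pP_n(0)-1|&\lesssim\left(\frac p{N^{n-1}}\right)^{1/2}+\frac p{N^{n-1}}+\frac1N,\label{eq:zero}\\
\sum_{t\in\F}\left|P_n(t)-\frac1p\right|&\lesssim\left(\frac p{N^n}\right)^{1/2}+\frac p{N^{n-1}}+\frac1{pN}.\label{eq:mean}
\end{align}
Suppose further that $n\ge4$, $0\le s<n$ and $p\le\min\{N^{n-s},N^{n-\gamma}\}$, and that $(n^2N)^5\le p$ if $n\ge9$. Then
\begin{equation}\label{eq:uniform}
\max_{t\in\F}|pP_n(t)-1|\lesssim\left(\frac{p^{1+2^{-s}}}{N^{n-s}}\right)^{1/2}+\frac p{N^{n-\gamma}}+\frac1N.
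\end{equation}
\end{proposition}

\begin{proof}
We consider separately the event $\lambda=0$, the event $\mathcal E$, and the remaining event $\mathcal T$.

If $\lambda=0$, one of the first $n-1$ rows lies in the span of the other $n-2$ of them. Some entry of that row is then determined by all the other entries. Deleting its column and the last row leaves a singular matrix of order $n-1$. By \eqref{eq:upper},
\[
\Pr(\lambda=0)\lesssim(pN)^{-1}+N^{1-n},
\]
which is acceptable in all three estimates.

On $\mathcal E$ we have $U=\lambda^\perp$ and
\[
|\pi_\lambda(0)-1/p|\ll\mu_n(U),\qquad\max_t|\pi_\lambda(t)-1/p|\ll\rho(U).
\]
Lemma~\ref{lem:linear} also gives $\Pr(\mathcal E)\lesssim pN^{1-n}$. Lemmas~\ref{lem:linear} and~\ref{lem:tail} thus show that $\mathcal E$ contributes at most the middle term in each estimate.

On $\mathcal T$, the space $U$ is a hyperplane of mass less than $C/p$. Any given hyperplane of this kind contains the first $n-1$ rows with probability $O(p^{1-n})$. Consequently, for every function $F\ge0$ that is invariant under multiplication by $\F^*$,
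\begin{equation}\label{eq:transfer}
\E\bigl[F(\lambda)\one_{\mathcal T}\bigr]\ll p^{-n}\sum_{\xi\in\F^n}F(\xi).
\end{equation}
Taking $F(\xi)=\max_t|p\pi_\xi(t)-1|$ and using Theorem~\ref{thm:centered} proves \eqref{eq:uniform}. Taking $F(\xi)=\sum_t|\pi_\xi(t)-1/p|$ and using the Cauchy--Schwarz inequality with Lemma~\ref{lem:energy} proves \eqref{eq:mean}.

Finally, let $x,x'$ be independent copies of the last row. The mean over $\xi$ of
\[
\bigl(\one\{\xi\cdot x=0\}-1/p\bigr)\bigl(\one\{\xi\cdot x'=0\}-1/p\bigr)
\]
is at most $1$ if $x=x'=0$. It is at most $1/p$ if $x,x'$ are nonzero and proportional, and it vanishes otherwise. Hence
\[
p^{-n}\sum_\xi\bigl(\pi_\xi(0)-1/p\bigr)^2\le N^{-2n}+p^{-1}N^{1-n}.
\]
Applying \eqref{eq:transfer} to $F(\xi)=|p\pi_\xi(0)-1|$ now gives \eqref{eq:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
If $N>p^{1/(n-1)+\varepsilon}$, every term on the right of \eqref{eq:zero} and \eqref{eq:mean} is bounded by a fixed negative power of $p$.
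\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
With $x,x'$ as above, Jensen's inequality gives
\[
\sum_tP_n(t)^2\le\E\sum_t\pi_\lambda(t)^2=\Pr\bigl(\lambda\cdot(x-x')=0\bigr).
\]
Once $x'$ is fixed, this is the probability that a matrix is singular when the sets in its last row are $\A_{nj}-x_j'$. Apply \eqref{eq:upper} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n=3$]
The case $t=0$ is contained in Theorem~\ref{thm:singular}, so let $t\ne0$. The first row $r$ vanishes with probability at most $N^{-3}$. For $r\ne0$, choose a linear map $\phi:\F^3\to\F^2$ with kernel $\F r$ such that
\[
\det(r,r',r'')=\det(\phi r',\phi r'').
\]
Let $\omega'$ and $\omega''$ be the laws of the images of the other two rows. The lines $\{v:\det(u,v)=t\}$ are distinct for distinct $u\ne0$, and $\omega'(0)\le N^{-2}$. By Lemma~\ref{lem:energy} and the Cauchy--Schwarz inequality,
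\[
\bigl|\Pr(\det=t\mid r)-1/p\bigr|\le p^{1/2}\|\omega'\|_2\|\omega''\|_2+p^{-1}N^{-2}.
\]
Put $M=|\A|$ and
\[
w(\theta)=M^{-3}\#\{(a,a',b)\in\A^3:a-a'=\theta b\}\le1/M.
\]
Two vectors have the same image under $\phi$ when their difference is a multiple of $r$. The averages over $r$ of $\|\omega'\|_2^2$ and $\|\omega''\|_2^2$ are therefore $O(\sum_\theta w(\theta)^3)$.

For $6/p\le\tau\le1/M$, let $\Theta=\{\theta:w(\theta)\ge\tau\}$. Apply Lemma~\ref{lem:ST} to the points $(b,a)\in\A^2$ and the lines $a=\theta b+a'$, with $\theta\in\Theta$ and $a'\in\A$. Since $M^2\ge p$, we get
\[
\tau M^3|\Theta|\le3M^2|\Theta|^{2/3}+M^2+3M^3|\Theta|/p,
\]
and hence $|\Theta|\ll(\tau M)^{-3}$. Dyadic summation gives $\sum_\theta w(\theta)^3\lesssim p^{-2}+N^{-3}$. Thus
\[
|pP_3(t)-1|\lesssim p^{3/2}N^{-3}+p^{-1/2},
\]
which is a power saving for $N>p^{1/2+\varepsilon}$.
\end{proof}

\section{Optimization of the exponent}\label{sec:opt}

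Let $n\ge4$. Clearing denominators shows that, for $0\le s\le n-2$,
\[
\alpha_{n,s+1}<\alpha_{n,s}\quad\Longleftrightarrow\quad n>2^{s+1}+s+2.
\]
The minimum defining $\alpha_n$ is therefore attained at the least integer $s_n\ge0$ with
\[
2^{s_n+1}+s_n+2\ge n.
\]
We also need the bound
\begin{equation}\label{eq:gamma}
\alpha_n\ge\frac1{n-\gamma}.
\end{equation}
The inequality $\alpha_{n,s}\ge1/(n-\gamma)$ is clear for $s\ge\gamma$. For $s=0,1,2$, the reciprocals of $\alpha_{n,s}$ are $n/2$, $2(n-1)/3$ and $4(n-2)/5$. These are at most $n-2$ when $n\ge4$, and at most $n-3$ when $n\ge7$. This proves \eqref{eq:gamma}. For $n\ge9$ we have, in addition,
\begin{equation}\label{eq:fifth}
\alpha_n\le\alpha_{9,2}=\frac5{28}<\frac15.
\end{equation}

We may assume that $\varepsilon<1/100$ and that $p$ is large. If each $\A_{ij}$ is replaced, independently, by a uniformly random subset of a given smaller cardinality, then the expectation of the new value of $P_n(t)$ is the old value. It therefore suffices to treat
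\[
N=\lceil p^{\alpha_n+\varepsilon}\rceil.
\]
By \eqref{eq:gamma} and \eqref{eq:fifth}, the hypotheses of \eqref{eq:uniform} hold with $s=s_n$. Moreover,
\[
\frac{p^{1+2^{-s_n}}}{N^{n-s_n}}\le p^{-\varepsilon},\qquad
\frac p{N^{n-\gamma}}\le p^{-\varepsilon},\qquad
\frac1N\le p^{-\varepsilon}.
\]
Hence $\max_t|pP_n(t)-1|\ll p^{-\varepsilon/3}$, which is the required asymptotic formula.

Lastly, $s_n=\log_2n+O(1)$, and so
\[
\alpha_n=\frac{1+O(1/n)}{n-\log_2n+O(1)}=\frac1n+\frac{\log_2n}{n^2}+O(n^{-2}).
\]
This finishes the proof of Theorem~\ref{thm:main}.

\end{document}
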